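\documentclass[12pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{invariant}{Invariant}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\THR{\mathrm{THR}}
\def\CC{\mathrm{CC}}
\def\D{\mathrm{D}}

\title{Multiparty Karchmer -- Wigderson Games:\\ the Dependence on the Number of Parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozachinskiy and Podolskii showed that, for constant $k$, the depth of circuits made of $2$-out-of-$(k+1)$ threshold gates equals, up to constant factors, the communication complexity of a $k$-party game. Their transformation of protocols into circuits loses a factor super-exponential in $k$. We show that the optimal loss is $3^{k/3}$, up to a factor of $O(k)$ in either direction. More generally, for large $k$ and all $c\ge k^5$, the largest depth of a function whose game can be solved with $c$ bits is $c\cdot 2^{\Theta(\min\{k,\sqrt{k\log c}\})}$. In particular, depth and communication are not polynomially related when $k$ grows.
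\end{abstract}

\tableofcontents

\section{Introduction}

The theorem of Karchmer and Wigderson~\cite{KW90} expresses the depth of a Boolean function as the communication complexity of a two-party game, with no loss at all. Kozachinskiy and Podolskii~\cite{KP} found a $k$-party version of this theorem. In it, $\land$ and $\lor$ are replaced by the gate which outputs $1$ when at least two of its $k+1$ inputs are $1$. Cohen et al.~\cite{Cohen} had used circuits made of this gate to build secure multiparty protocols, and the $k$-party games led to new constructions of such circuits.

The multiparty theorem is not exact. It is stated for constant $k$, and it identifies depth with communication only up to factors depending on $k$. How large do these factors have to be? Does the theorem survive, perhaps with a polynomial loss, when $k$ grows?

We show that it does not, and we determine the loss up to a polynomial in $k$. To state our results we first recall the games.

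\subsection{Multiparty Karchmer -- Wigderson games}

Let $\THR^b_a\colon\{0,1\}^b\to\{0,1\}$ be the function which is $1$ exactly on the vectors with at least $a$ ones. For a circuit $C$ and a Boolean function $f$ we write $C\le f$ if $C$ vanishes on $f^{-1}(0)$. Throughout the paper $k\ge 2$.

\begin{definition}
A Boolean function $f$ belongs to $Q_k$ if any $k$ vectors from $f^{-1}(0)$ have a coordinate in which they are all $0$. It belongs to $R_k$ if any $k$ such vectors have a coordinate in which they are all equal.
\end{definition}

In the \emph{$Q_k$-communication game} for $f\in Q_k$, each of $k$ parties holds a vector from $f^{-1}(0)$, and they have to name a common zero. Let $\CC_Q(f)$ be the deterministic communication complexity of this game. Let $\D_Q(f)$ be the least depth of a circuit $C\le f$ made of $\THR^{k+1}_2$ gates and variables.

In the \emph{$R_k$-communication game} for $f\in R_k$, the parties have to name a coordinate in which their vectors agree, together with the common value. We define $\CC_R(f)$ and $\D_R(f)$ in the same way, except that now the circuit may use literals. The main theorem of~\cite{KP} is the following.

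\begin{theorem}[{\cite[Theorems 6 and 7]{KP}}]\label{thm:kp}
For constant $k$ we have $\D_Q(f)=\Theta(\CC_Q(f))$ for $f\in Q_k$ and $\D_R(f)=\Theta(\CC_R(f))$ for $f\in R_k$.
\end{theorem}

The hard direction is the transformation of a protocol into a circuit. The proof in~\cite{KP} spends up to $k\cdot 2^{k^k}$ layers of gates on one bit of communication. A faster elimination procedure, sketched in the introduction of that paper, reduces this to $O(k^{k+1})$. We are not aware of a better upper bound, nor of a lower bound ruling out a factor polynomial in $k$.

\subsection{The main result}

We prove two upper bounds. The second is better when the protocol is short.

\begin{theorem}\label{thm:upper}
Let $f\in Q_k$ and $c=\CC_Q(f)\ge 1$. Then
$$\textbf{(a)}\quad \D_Q(f)\le 11k\cdot 3^{k/3}\cdot c,\qquad\qquad
\textbf{(b)}\quad \D_Q(f)\le k^3\cdot 4^{\sqrt{k\log(kc)}}\cdot c.$$
The same bounds hold for $\D_R(f)$ when $f\in R_k$ and $c=\CC_R(f)\ge 1$.
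\end{theorem}

Both bounds are nearly optimal. This remains true if the circuit may use literals, and even if depth is replaced by the logarithm of formula size. From now on all asymptotic notation hides absolute constants only.

\begin{theorem}\label{thm:lower}
For all sufficiently large $k$ and all integers $c\ge k^5$ there is a monotone $f\in Q_k$ with $\CC_Q(f)\le c$ and with the following property. Every formula $C\le f$ made of $\THR^{k+1}_2$ gates and literals has depth at least $T$ and size at least $2^T$, where
$$\textbf{(a)}\quad T=\frac{3^{k/3}}{200k}\cdot c\ \text{ if } c\ge 2^k,\qquad\qquad
\textbf{(b)}\quad T=2^{\Omega(\sqrt{k\log c})}\cdot c\ \text{ if } c\le 2^k.$$
\end{theorem}

For $f\in Q_k$ we have $\CC_R(f)\le\CC_Q(f)$ and $\D_R(f)\le\D_Q(f)$. So the two theorems give the following for both types of games.

\begin{corollary}\label{cor:main}
Let $k$ be sufficiently large. The supremum of $\D_Q(f)/\CC_Q(f)$ over $f\in Q_k$ with $\CC_Q(f)\ge1$ lies between $3^{k/3}/(200k)$ and $11k\cdot 3^{k/3}$. For every $c\ge k^5$,
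$$\max\{\D_Q(f)\mid f\in Q_k,\ \CC_Q(f)\le c\}=c\cdot 2^{\Theta(\min\{k,\ \sqrt{k\log c}\})}.$$
The same holds with $R$ in place of $Q$.
\end{corollary}

For example, there are games solvable with $k^5$ bits whose circuits need depth $2^{\Omega(\sqrt{k\log k})}$, and this is the largest possible gap up to the constant in the exponent.

In the easy direction of Theorem~\ref{thm:kp} the optimal factor is $\Theta(k)$.

\begin{proposition}\label{prop:easy}
For $f\in Q_k$ we have $\CC_Q(f)\le 2k\cdot\D_Q(f)$. For $f=\THR^{k+1}_2$ we have $\D_Q(f)=1$ and $\CC_Q(f)\ge k$. The same holds with $R$ in place of $Q$.
\end{proposition}

\subsection{Application to threshold functions}

Theorem~\ref{thm:kp} is applied in~\cite{KP} to $\THR^{kn+1}_{n+1}$, the function considered by Cohen et al. This gives depth $O(\log^2 n)$ for constant $k$, and the hidden constant inherits the loss discussed above. In view of Theorem~\ref{thm:lower}, no general transformation of protocols can make this constant polynomial in $k$. A direct argument can.

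\begin{theorem}\label{thm:threshold}
For all $k\ge2$ and $n\ge 1$, the function $\THR^{kn+1}_{n+1}$ is computed by a formula of depth $O(k^2\log^2(kn))$ made of $\THR^{k+1}_2$ gates and variables.
\end{theorem}

The improvement here concerns only the dependence on $k$.

\subsection{Our techniques: runs and lineages}

As in~\cite{KP}, we view a circuit as a strategy of a Learner playing against Nature. Learner keeps at most $k$ classes of vectors. He may split a class, but whenever there are $k+1$ classes, Nature deletes one. Learner would like to execute the protocol with the $i$th class in the role of the $i$th party. The difficulty is that classes split and disappear during the execution.

The strategy of~\cite{KP} prepares for every outcome by following all $k^k$ assignments of classes to parties. We fix one assignment at the start of a \emph{run}, and follow only the ways of choosing one descendant of each initial class. Their number is a product of positive integers with sum at most $k$. It is therefore at most $3^{k/3}$, as in the Moon -- Moser bound~\cite{MM}. A run is useless if one of its initial classes splits during the run and both parts survive. But this cannot happen to $k$ consecutive runs simultaneously. For short protocols we also suspend runs with too many choices, and resume them after Nature has deleted some classes.

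For the lower bound we use a pointer chasing game (cf.~\cite{NW}). Nature keeps about $k/3$ \emph{lineages}. She makes three copies of each, waits for a while, and then retains one copy of each. A path of the protocol explored in the meantime remains useful in two cases only. Either it has guessed all retained copies, which is one option out of about $3^{k/3}$, or it has spent several parties on one lineage, which can happen only a few times. For short protocols Nature does this on several time scales at once. To handle arbitrary circuits we use the standard method of restoring blockwise min-entropy by fixing coordinates~\cite{GLMWZ,GPW,CDGS}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:game} defines the game between Learner and Nature. In Section~\ref{sec:upper} we prove Proposition~\ref{prop:easy} and Theorem~\ref{thm:upper}. In Section~\ref{sec:lower} we prove Theorem~\ref{thm:lower}, and in Section~\ref{sec:threshold} we derive Theorem~\ref{thm:threshold}. Section~\ref{sec:open} lists the questions that our bounds leave open.

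\section{Preliminaries}\label{sec:prelim}

Logarithms are binary and $[n]=\{1,\ldots,n\}$. We assume that $f^{-1}(0)$ is non-empty. Circuits contain no constants. Negations are applied only to variables and do not count towards depth. The size of a formula is its number of leaves. Every circuit unfolds into a formula of the same depth.

A protocol is a binary tree whose leaves are labeled by answers. Each inner node belongs to a party, which sends there a bit depending on its own input. A vector $x\in f^{-1}(0)$ is \emph{$i$-compatible} with a node $v$ if the $i$th party, holding $x$, sends the bits leading towards $v$ at all of its nodes above $v$. A tuple $(x^1,\ldots,x^k)$ reaches $v$ if and only if $x^i$ is $i$-compatible with $v$ for every $i$. By adding dummy bits we may assume that all leaves have the same depth.

\section{Splitting games}\label{sec:game}

We use a special case of the hypotheses games of~\cite{KP}. A \emph{position} of the \emph{splitting game} for $f$ is a family of at most $k$ disjoint non-empty subsets of $f^{-1}(0)$, called \emph{classes}. Initially $f^{-1}(0)$ is the only class.

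In one \emph{query} Learner picks a class and a Boolean function on it. If this function is not constant, the class is replaced by the two parts on which it is constant. If there are now $k+1$ classes, Nature deletes one of them. Learner wins as soon as some variable vanishes on all classes. In the $R$-version of the game a literal is enough.

\begin{lemma}\label{lem:game}
If Learner can always win within $d$ queries, then $\D_Q(f)\le d$. For the $R$-version, $\D_R(f)\le d$.
\end{lemma}
\begin{proof}
We show by induction on $d$ that if Learner wins from a position within $d$ queries, then some formula of depth at most $d$ vanishes on all its classes. In a winning position we take the variable (the literal). If the next query causes no deletion, we take the formula of the next position. Otherwise there are $k+1$ classes after the split. Let $C_j$ be the formula for the position in which the $j$th class is deleted. On a vector of the $j$th class only $C_j$ can be $1$. Hence $\THR^{k+1}_2(C_1,\ldots,C_{k+1})$ vanishes on all classes.
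\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

\subsection{From circuits to protocols}

\begin{proof}[Proof of Proposition \ref{prop:easy}]
As in~\cite{KP}, the parties descend from the output gate, keeping a gate that vanishes on all their vectors. For each party at most one input of this gate is \emph{bad}, that is, equal to $1$. It suffices to find, with $2k$ bits, an input which is bad for nobody.

The parties keep a set $J$ of inputs and fewer than $|J|$ \emph{active} parties, such that no other party has its bad input in $J$. Initially $|J|=k+1$ and everybody is active. Split $J$ into halves of sizes $\lceil|J|/2\rceil$ and $\lfloor |J|/2\rfloor$. Each active party sends one bit naming the half with its bad input, or any half if it has no bad input in $J$. Some half is named by fewer parties than it has elements, and we continue with this half and these parties. A stage costs at most $|J|-1$ bits, and $|J|-1$ drops at least by half. So after at most $2k$ bits we have $|J|=1$ and nobody is active.

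Now let $f=\THR^{k+1}_2$. Its depth is $1$ in both models, since no literal vanishes on $f^{-1}(0)$. Suppose that some party is silent in an execution whose answer names the coordinate $j$. This party could hold the zero vector as well as the $j$th unit vector, and the answer is wrong for one of them. So all $k$ parties speak.
\end{proof}

\subsection{From protocols to circuits}

Fix a protocol for the $Q_k$-communication game for $f$ with all leaves at depth $c$. We describe two strategies of Learner. The $R$-version needs only one change, which we point out below.

Let $\mathcal P_t$ be the position at time $t$, that is, after $t$ queries. A class of $\mathcal P_t$ is \emph{alive} if it contains a class of the current position. Let $a(t)$ be the number of alive classes of $\mathcal P_t$. This number decreases as the game goes on, but at every moment
\begin{equation}\label{eq:mono}
1\le a(s)\le a(t)\le k\qquad\text{for } s\le t.
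\end{equation}

A \emph{run} has a starting time $s$, a \emph{front} time $t\ge s$, and a depth $d\le c$. The classes of $\mathcal P_s$ are its \emph{roots}, and they are assigned to distinct parties. The \emph{excess} of the run is $a(t)-a(s)$. A \emph{selection} $\sigma$ chooses, inside every alive root $A$, an alive class $\sigma(A)\in\mathcal P_t$. Learner maintains the following.

\begin{invariant}\label{inv:run}
For every selection $\sigma$ there is a node $v(\sigma)$ of depth $d$ such that for every party $i$ some vector is $i$-compatible with $v(\sigma)$. Moreover, if an alive root $A$ is assigned to the party $i$, then all vectors of $\sigma(A)$ are $i$-compatible with $v(\sigma)$.
\end{invariant}

A new run has $s=t$ equal to the current time and $d=0$. It has one selection, whose node is the starting node of the protocol.

Further queries do not violate the invariant. Indeed, a query kills at most one class of $\mathcal P_t$. If the root of this class stays alive, the selections using the class disappear. Otherwise it was the only alive class of its root, and all selections simply forget this root. In particular, while $t$ is fixed, no new selections appear.

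\begin{lemma}\label{lem:finish}
If a run has depth $c$ and excess $0$, then Learner has won.
\end{lemma}
\begin{proof}
Every alive root contains exactly one alive class of $\mathcal P_t$. So there is a unique selection $\sigma$, and every vector $z$ of every current class lies in some $\sigma(A)$. By Invariant~\ref{inv:run}, $z$ belongs to a tuple which reaches the leaf $v(\sigma)$. Hence $z$ is $0$ in the coordinate named at this leaf. In the $R$-version $z$ has the named value in the named coordinate, and the corresponding literal vanishes.
\end{proof}

\begin{lemma}\label{lem:advance}
Learner can \emph{advance} a run of depth $d<c$, that is, raise its depth to $d+1$ and move its front to the time when he is done. This takes at most $11\cdot 3^{k/3}$ queries. It also takes at most $k\cdot 2^{e}$ queries, where $e$ is the excess of the run beforehand.
\end{lemma}
\begin{proof}
Learner processes the selections one by one, skipping those that have disappeared. Let $i$ be the party speaking at $v(\sigma)$. If $i$ has no alive root, he does nothing. Otherwise let $A$ be this root. Learner lists the current classes inside $\sigma(A)$. On each of them, unless it has been deleted meanwhile, he queries the bit that the party $i$ sends at $v(\sigma)$.

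When all selections are processed, he moves the front to the current time. A new selection $\sigma'$ lies inside a unique old selection $\sigma$, and $\sigma$ has been processed. If the party speaking at $v(\sigma)$ has an alive root $A$, then its bit is constant on $\sigma'(A)$, and we let $v(\sigma')$ be the corresponding child of $v(\sigma)$. Otherwise we take the child chosen by any vector compatible with $v(\sigma)$ for this party. In both cases Invariant~\ref{inv:run} holds.

Let us count the queries; here $t$ is the old front. The number of selections is $\prod_A m_A$, where $m_A\ge1$ is the number of alive classes of $\mathcal P_t$ in an alive root $A$. We have $\sum_A m_A=a(t)$. Since $m\le 2^{m-1}$ and $m\le 3^{m/3}$ for all positive integers $m$, the number of selections is at most $2^{a(t)-a(s)}$ and at most $3^{a(t)/3}$. A selection costs at most $k$ queries, which gives the second bound.

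For the first bound, consider the selections whose processing begins while $a(t)=j$. There are at most $3^{j/3}$ of them. Each costs at most $k-j+1$ queries, because the other $j-1$ alive classes of $\mathcal P_t$ each contain a current class. The total is at most
$$\sum_{j=1}^k (k-j+1)\,3^{j/3}\le \frac{3^{k/3}}{(1-3^{-1/3})^2}<11\cdot 3^{k/3}.\qedhere$$
\end{proof}

Suppose that several runs have starting and front times $s_1\le t_1\le s_2\le t_2\le\ldots$. Then by~\eqref{eq:mono}, at every moment,
\begin{equation}\label{eq:excess}
\text{the sum of their excesses is at most } k-1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
\textbf{(a)} Learner starts a run and advances it $c$ times. He does this $k$ times in a row. At the end one of the $k$ runs has excess $0$ by~\eqref{eq:excess}, so he has won by Lemma~\ref{lem:finish}. The bound follows from Lemmas~\ref{lem:advance} and~\ref{lem:game}.

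\textbf{(b)} Put $x=\sqrt{k\log(kc)}$ and $p=\lceil x\rceil$. Learner keeps a list of runs, initially empty. Call a run \emph{blocked} if its depth is $c$ or its excess is at least $p$. Until he wins, Learner repeats the following. If all runs in the list are blocked, he appends a new run. Then he takes the first run which is not blocked, discards all later runs, and advances it. This costs at most $k2^{p-1}$ queries, and the times of the runs remain ordered as required for~\eqref{eq:excess}.

Consider the moment when a run is chosen. The runs before it are blocked. They have positive excess, since otherwise Learner would have won by Lemma~\ref{lem:finish}. By~\eqref{eq:excess} there are at most $k-1$ of them, and at most $k/p$ of them have depth less than $c$. So after the advance the depths in the list form a sequence over $[c]$ of length at most $k$, with at most $k/p+1$ entries different from $c$. There are at most $k(kc)^{k/p+1}$ such sequences.

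Every advance makes the sequence lexicographically larger, where a proper prefix counts as smaller. Hence Learner wins within
$$k2^{p-1}\cdot k(kc)^{k/p+1}=k^3c\cdot 2^{p-1}\cdot 2^{x^2/p}\le k^3c\cdot 4^x$$
queries. It remains to apply Lemma~\ref{lem:game}.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\subsection{The hard function}

Let $r\ge1$ and let $q\ge2$ be a power of two. Consider the complete tree of depth $r$ in which the edges leaving an inner node are labeled by all tuples in $[q]^k$. We call the $i$th entry of a label the \emph{$i$th symbol} of the edge. Let $V$ be the set of inner nodes. A \emph{table} is a function $z\colon V\to[q]$.

The variables of our function are indexed by the leaves. For a table $z$ define a Boolean vector $x^z$ as follows. We put $x^z_u=0$ if and only if there is $i\in[k]$ such that, for every inner node $h$ on the path to the leaf $u$, the edge of this path leaving $h$ has the $i$th symbol $z(h)$. Let
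$$f_{q,r}(x)=0\iff x\le x^z\text{ coordinatewise for some table } z.$$
This function is monotone and vanishes on the zero vector.

Its $Q_k$-communication game is easy. Each party picks a table $z$ such that $x^z$ dominates its input. The parties walk down the tree. At a node $h$ each of them announces its value $z(h)$, and they take the edge labeled by these $k$ symbols. The leaf they reach is a common zero. Thus
\begin{equation}\label{eq:cc}
f_{q,r}\in Q_k,\qquad \CC_Q(f_{q,r})\le kr\log q.
\end{equation}

We will derive Theorem~\ref{thm:lower} from the following bound.

\begin{proposition}\label{prop:lower}
Let $g,L,\rho$ be positive integers with $3gL\le k-3$. Let $T\ge1$ satisfy $\sqrt q\ge 16k^2rT^2$. Assume that a formula $C\le f_{q,r}$, made of $\THR^{k+1}_2$ gates and literals, has depth at most $T$ or size at most $2^T$. Then
$$r\le \rho k^2+\frac{2T}{\rho^L}+\frac{4LT}{3^g\log q}.$$
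\end{proposition}

The next three subsections prove this proposition.

\subsection{Descending the formula}

A \emph{bundle} is a non-empty set $Z$ of tables together with a set $F\subseteq V$ of \emph{fixed} nodes on which all these tables agree. So a bundle has a well-defined symbol at every fixed node. A bundle is \emph{spread} if, for a uniformly random $z\in Z$,
$$\Pr[z|_I=\alpha]<q^{-|I|/2}\qquad\text{for all non-empty } I\subseteq V\setminus F\text{ and all }\alpha\in[q]^I.$$
Its \emph{weight} is $|Z|\cdot q^{|F|/2-|V|}$. As $|Z|\le q^{|V|-|F|}$, the weight is at most $q^{-|F|/2}$. The \emph{full} bundle consists of all tables and has $F=\varnothing$. It is spread and has weight $1$.

Any bundle can be \emph{restored} as follows. Take an inclusion-maximal $I\subseteq V\setminus F$ for which some $\alpha$ satisfies $\Pr[z|_I=\alpha]\ge q^{-|I|/2}$; the empty set qualifies. Keep only the tables with $z|_I=\alpha$, and add $I$ to $F$. The weight does not decrease, and the result is spread by the maximality of $I$.

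We descend from the output gate of $C$ to a leaf, keeping at most $3gL+1$ spread bundles. They may overlap, and initially they are all full. Between the steps of the descent we may copy and discard bundles, by a rule given in the next subsection. We maintain the following.

\begin{invariant}\label{inv:descent}
The current gate vanishes on the zero vector, and on $x^z$ for every table $z$ of every bundle.
\end{invariant}

Let us describe one \emph{step}. On each of these vectors at most one input of the current gate is $1$. So for every bundle at most one input is $1$ on more than half of its tables. We exclude these inputs, and also the input that is $1$ on the zero vector, if there is one. At most $3gL+2\le k-1$ inputs are excluded, so at least two remain. We move to a remaining input with the smallest subformula. Both the depth and the logarithm of the size drop by at least $1$. Hence there are at most $T$ steps.

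After moving we \emph{update} the bundles, one after another. Call a pair $(h,b)\in V\times[q]$ \emph{used} if some earlier update, of any bundle,
\begin{itemize}
\item fixed $h$ to the symbol $b$, or
\item fixed a node whose path from the root leaves $h$ by an edge containing the symbol $b$.
\end{itemize}
An update of a bundle consists of three operations:
\begin{enumerate}[(1)]
\item delete the tables $z$ such that the new gate is $1$ on $x^z$;
\item delete the tables $z$ such that $(h,z(h))$ is used for some node $h$ not fixed in this bundle;
\item restore the bundle.
\end{enumerate}

\begin{lemma}\label{lem:weight}
Every update decreases the weight by a factor of at most $4$. In particular, bundles remain non-empty and have at most $4T/\log q$ fixed nodes.
\end{lemma}
\begin{proof}
A bundle, together with the bundles it was copied from, is updated at most $T$ times. So as long as the first claim holds, $q^{-|F|/2}\ge 4^{-T}$, which gives the second claim.

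We prove the first claim by induction over the updates. There were at most $kT$ earlier updates. Each fixed at most $4T$ nodes, and each of these nodes made at most $kr$ pairs used. So at most $4k^2rT^2$ pairs are used. The bundle is spread before the update. Hence operation (2) deletes at most a $4k^2rT^2/\sqrt q\le 1/4$ fraction of its original tables. Operation (1) deletes at most half of them, and operation (3) does not decrease the weight.
\end{proof}

Number all updates in the order in which they are performed. The \emph{birth} of a fixed node in a bundle is the number of the update that fixed it. Copies inherit births. Operation (2) ensures that a node is never fixed to a symbol with which it forms a used pair. This gives two properties, valid for all bundles that ever exist.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item If a node has different births in two bundles, then they have different symbols at it.
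\item Let a bundle have the symbol $b$ at $h$, with birth $\tau$. Let the path from the root to $h'$ leave $h$ by an edge containing $b$. Then in no bundle is $h'$ born before $\tau$.
\end{enumerate}

\subsection{Lineages and phases}

One bundle, the \emph{clock}, is never copied or discarded. The others form $gL$ \emph{lineages}, $g$ on each of the \emph{levels} $1,\ldots,L$.

Cut the sequence of steps into consecutive blocks of $\rho^\ell$ steps, and call them the \emph{phases} of level $\ell$. When the descent ends, all current phases end too. At the beginning of a phase of level $\ell$, each lineage of this level consists of one bundle, and we replace it by three copies. At the end of the phase we retain one copy in each of these lineages. It remains to say which one.

Say that a party $i\in[k]$ \emph{follows} a bundle up to a node $h$ if every proper ancestor of $h$ is fixed in the bundle, and its symbol is the $i$th symbol of the edge leading from it towards $h$. At the end of a phase, call a node $h$ a \emph{candidate} if
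\begin{itemize}
\item $h$ was fixed in the clock during this phase, and
\item in every lineage of the level of this phase, exactly one of the three copies is followed up to $h$ by some party.
\end{itemize}
Thus a candidate points to one of the $3^g$ ways of retaining the copies. We choose a way to which the fewest candidates point, and call these candidates \emph{lucky}.

The number of lucky nodes of a phase is at most $3^{-g}$ times the number of nodes fixed in the clock during this phase. Summing over all phases of all levels and using Lemma~\ref{lem:weight}, we get that
\begin{equation}\label{eq:lucky}
\text{there are at most }\ \frac{4LT}{3^g\log q}\ \text{ lucky nodes.}
\end{equation}

\subsection{The final path}

The descent ends at a literal. It vanishes on the zero vector, so it is a variable $x_u$. Let $h_0,\ldots,h_{r-1}$ be the inner nodes on the path to $u$. The \emph{final} bundles are the clock and the last retained copy of each lineage.

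By Invariant~\ref{inv:descent}, $x^z_u=0$ for every table $z$ of a final bundle $K$. In particular, $z(h_d)$ is one of the $k$ symbols of the edge of the path leaving $h_d$. Since $K$ is spread and $k<\sqrt q$, this forces every $h_d$ to be fixed in $K$. Taking any table of $K$, we see that some party follows $K$ up to $u$.

Let $\tau_K(d)$ be the birth of $h_d$ in $K$, and let $\tau(d)$ be its birth in the clock. By \textbf{(P2)},
\begin{equation}\label{eq:order}
\tau_K(d)\le\tau_{K'}(d+1)\qquad\text{for all final bundles } K,K'\text{, equal or not.}
\end{equation}
Say that $h_d$ \emph{belongs} to a step or to a phase if the update $\tau(d)$ takes place in it. By~\eqref{eq:order}, the nodes belonging to a step or to a phase are consecutive on the path.

At most two nodes belong to any step. Indeed, if $K$ is the final bundle of a lineage, then $\tau(d)\le\tau_K(d+1)\le\tau(d+2)$. The middle update is not an update of the clock, so $\tau(d)\ne\tau(d+2)$. And the clock is updated only once per step.

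Next we mark some phases. Take a lineage with final bundle $K$, and a party $i$ that does not follow $K$ up to $u$. Let $h_d$ be the first node at which the symbol of $K$ differs from the $i$th symbol of the path. Mark the phase, on the level of this lineage, in which $h_d$ was born in $K$. Doing this for all lineages and all parties, we mark at most $gLk\le k^2/3$ phases.

\begin{lemma}\label{lem:unmarked}
All nodes of the path that belong to an unmarked phase, except possibly the first two, are lucky.
\end{lemma}
\begin{proof}
Let $h_{d-2},h_{d-1},h_d$ belong to an unmarked phase. Take a lineage on the level of this phase, with final bundle $K$. By~\eqref{eq:order} we have $\tau(d-2)\le\tau_K(d-1)\le\tau(d)$. So $h_{d-1}$ is born in $K$ during this phase, and the earlier nodes of the path are born no later. Therefore the party that follows $K$ up to $u$ follows the retained copy up to $h_d$ at the end of the phase.

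Suppose that at this moment a party $i$ follows another copy $K'$ of the same lineage up to $h_d$. The node $h_{d-1}$ has different births in $K$ and $K'$. By \textbf{(P1)}, the symbol of $K$ at $h_{d-1}$ differs from that of $K'$, and hence from the $i$th symbol of the path. Let $h_{d'}$, with $d'\le d-1$, be the first node at which $K$ differs from the $i$th symbol of the path. If $h_{d'}$ were born in $K$ before the phase, then $K$ and $K'$ would share their symbol at it, which is not the case. Also $\tau_K(d')\le\tau_K(d-1)$. So $h_{d'}$ is born in $K$ during the phase, and the phase is marked, a contradiction.

Thus in every lineage of this level the retained copy is the only one followed up to $h_d$. This means that $h_d$ is a lucky candidate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Regard steps as unmarked phases of level $0$. Then every phase of level $\ell\ge1$ consists of at most $\rho$ phases of level $\ell-1$. Assign each $h_d$ to the unmarked phase of the highest level to which it belongs. This phase has level $L$ or lies directly inside a marked phase. So at most $T/\rho^L+1+\rho k^2/3$ phases are assigned anything.

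By Lemma~\ref{lem:unmarked} and the bound for steps, each of them is assigned at most two nodes that are not lucky. Together with~\eqref{eq:lucky} this gives
$$r\le \frac{2T}{\rho^L}+2+\frac{2\rho k^2}{3}+\frac{4LT}{3^g\log q}.$$
It remains to note that $k\ge 6$, and so $2\le\rho k^2/3$.
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $q=2^t$ be the least power of two with $\sqrt q\ge 16k^2c\,(c2^k)^2$. Then $t=O(k+\log c)$. Put
$$r=\left\lfloor\frac{c}{kt}\right\rfloor,\qquad \rho=\left\lfloor\frac{r}{2k^2}\right\rfloor,\qquad f=f_{q,r}.$$
For large $k$ and $c\ge k^5$ we have $\rho\ge1$, $r\ge c/(2kt)$ and $\rho=\Omega(c/(k^3t))$. By~\eqref{eq:cc}, $\CC_Q(f)\le c$.

Take a formula $C\le f$, and let $T$ be the smaller of its depth and the logarithm of its size. No literal vanishes on $f^{-1}(0)$, so $T\ge1$. If $T>c2^k$, we are done. Otherwise Proposition~\ref{prop:lower} applies to any positive integers $g,L$ with $3gL\le k-3$. Since $\rho k^2\le r/2$, one of the two other terms in it is at least $r/4$. Therefore
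\begin{equation}\label{eq:final}
T\ge\frac{c}{32k}\cdot\min\left\{\frac{\rho^L}{t},\ \frac{3^g}{L}\right\}.
\end{equation}

\textbf{(a)} Let $c\ge 2^k$. Then $t=O(\log c)$, and so $\rho/t=\Omega(c/(k^3\log^2c))$. For large $k$ this is at least $3^{k/3}$, because $3^{1/3}<2$. Take $L=1$ and $g=\lfloor k/3\rfloor-1\ge(k-5)/3$. As $32\cdot3^{5/3}<200$, inequality~\eqref{eq:final} gives $T\ge 3^{k/3}c/(200k)$.

\textbf{(b)} Let $k^5\le c\le 2^k$. Then $t=O(k)$, and so $\rho=\Omega(c/k^4)$. For large $k$ this is at least $c^{1/6}$. Take
$$L=\left\lceil\sqrt{k/\log c}\,\right\rceil\le2\sqrt{k/\log c},\qquad g=\left\lfloor\frac{k-3}{3L}\right\rfloor.$$
Both $L\log\rho$ and $g$ are $\Omega(\sqrt{k\log c})$. The remaining factors in~\eqref{eq:final}, apart from $c$, are polynomial in $k$. Hence $T\ge 2^{\Omega(\sqrt{k\log c})}\cdot c$.
\end{proof}

\section{Derivation of Theorem \ref{thm:threshold}}\label{sec:threshold}

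We adapt the binary search of~\cite{KP} so that it serves all classes at once.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $N=kn+1$, and consider the splitting game for $\THR^N_{n+1}$. Halve $[N]$ recursively into blocks, leaving singletons unchanged. After $\lceil\log N\rceil$ levels all blocks are singletons. Let $\delta_B(z)$ be the fraction of ones of $z$ in a block $B$. Learner goes through the levels. He keeps a probability distribution $\mu$ on at most $k+1$ blocks of the current level such that
\begin{equation}\label{eq:density}
\sum_B\mu(B)\,\delta_B(z)<\frac1k\qquad\text{for every vector } z\text{ of every class.}
\end{equation}
For the single block $[N]$ this holds because $n/N<1/k$.

To pass to the next level, Learner splits the weight of each block between its halves in proportion to their sizes. This preserves~\eqref{eq:density} and gives at most $2(k+1)$ blocks. The numbers of ones of a vector in these blocks are described by $O(k\log N)$ bits. Each bit can be made constant on all classes with at most $k$ queries. So after $O(k^2\log N)$ queries all these $\delta_B$ are constant on every class.

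Now each block defines a point in dimension at most $k$, whose coordinates are the values of $\delta_B$ on the classes. By Carath\'eodory's theorem, the $\mu$-average of these points is a convex combination of at most $k+1$ of them. Learner takes this combination as the new $\mu$, and~\eqref{eq:density} still holds.

On the last level $\mu$ is a distribution on coordinates, and each of these coordinates is constant on every class. By~\eqref{eq:density}, the ones of the at most $k$ classes have total weight less than $1$. So some coordinate vanishes on all classes. By Lemma~\ref{lem:game} there is a formula $C\le\THR^N_{n+1}$ of depth $O(k^2\log^2N)$.

Finally, we check, as in~\cite{KP}, that $C$ equals $\THR^N_{n+1}$. Assume that $C(x)=0$ for some $x$ with at least $n+1$ ones. The at most $(k-1)n$ zeros of $x$ can be covered by the ones of $k-1$ vectors with at most $n$ ones each. Then $C$ vanishes on $k$ vectors without a common zero. But the descent from the proof of Proposition~\ref{prop:easy} finds a common zero of any $k$ such vectors, a contradiction.
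\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item Our bounds on the optimal factor in Theorem~\ref{thm:kp} differ by $O(k^2)$. What is its exact order? In particular, are the $k$ runs in the proof of Theorem~\ref{thm:upper}\,(a) necessary?
\item For $\log c=o(k)$ we determine the exponent in Corollary~\ref{cor:main} only up to a constant factor, and only for $c\ge k^5$. What is this constant, and what happens for shorter protocols?
\item The effective version of Theorem~\ref{thm:kp} in~\cite{KP} turns dag-like protocols of a certain kind into circuits of polynomial size. How does the optimal degree of this polynomial depend on $k$?
\end{itemize}

\end{document}
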